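# Exact spectrum, three ground states and a stable gap in the dimerized spin-orbital chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dimerized spin-orbital chain at and around its solvable point $\delta=1/2$, $V/J=-2$. At this point we show that every level of a long ring is a sum of kink energies, and we count exactly the states with any given number of kinks. The ground state is threefold degenerate: two phases that break the glide symmetry coexist with a third that preserves it. The known formulas for the energy and the gap follow without analyticity assumptions. We then prove that the spin gap stays open in a two-dimensional neighbourhood of the solvable point, so that no gapless line can reach it.

PACS numbers: 05.50.+q, 75.10.Jm

---

Four-spin couplings arise in magnets with orbital degeneracy [1] and can drive spin ladders into dimerized phases [2]. Their competition with an imposed bond alternation is described by

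$$
H=\sum_{j=1}^{L}\Big\{[1-\delta(-1)^j]\,\vec S_j\!\cdot\!\vec S_{j+1}+[1+\delta(-1)^j]\,\vec T_j\!\cdot\!\vec T_{j+1}+V(\vec S_j\!\cdot\!\vec S_{j+1})(\vec T_j\!\cdot\!\vec T_{j+1})\Big\},\tag{1}
$$

where $\vec S_j$ and $\vec T_j$ are spin-1/2 operators on a ring of even length $L$, and we have set $J=1$. Besides $SU(2)\times SU(2)$, the model is invariant under the glide $G$, a translation by one site combined with $\vec S\leftrightarrow\vec T$.

Martins and Nienhuis [3] found two solvable points, (I) $\delta=1/2$, $V=-2$ and (II) $\delta=0$, $V=-4$. Point (II) is a Temperley–Lieb chain, whose dimerization has since been proved [4]. Point (I) belongs to the Fuss–Catalan solution of the Yang–Baxter equation [5], a relative of the nonintersecting string models [6]. For it they used the inversion method [6,7], with an analyticity assumption, to obtain the energy per site and the triplet gap,

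$$
e_0=-\frac58-2\sum_{k\ge1}\frac1{3^k+1}=-1.433126\ldots,\qquad
\Delta=\prod_{k\ge1}\Big(\frac{1-3^{-k/2}}{1+3^{-k/2}}\Big)^2=0.0028696\ldots\tag{2}
$$

Their numerical data suggested a gapless line in the region $-2<V\le0$. The method does not say how many ground states there are, which excitations occur, or what happens away from (I). We answer the first two questions, and the third near (I). Define

$$
\varepsilon(\theta)=\frac12+\sum_{k\ge1}\frac{\cos k\theta}{\cosh(\frac k2\ln3)},\qquad
\frac1\xi=2\sum_{k\ge0}\ln\coth\frac{(2k+1)\pi^2}{2\ln3}.\tag{3}
$$

The function $\varepsilon$ is a Jacobi dn function with minimum $\varepsilon(\pi)=\Delta/2$, and $\xi\approx1993$. The following statements hold for all sufficiently large even $L$.

**(A)** At (I) there is an eigenbasis in which each state carries an even number $n$ of kinks, with angles $\theta_1,\dots,\theta_n$, and has energy

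$$
E=Le_0+\sum_{j=1}^n\varepsilon(\theta_j)+O(n/L^2)+O(L^2e^{-L/\xi}).\tag{4}
$$

The number $D_n$ of states with $n$ kinks is given exactly by $\sum_nD_nw^{n/2}=X_1^L+X_2^L+X_3^L$, where the $X_i$ are the roots of

$$
X^3-(1+3w)X^2-(1-w)X+(1-w)^2=0.\tag{5}
$$

In particular $D_0=3$ and $D_2=2L(L-1)$. The spins of these states are listed in table 1.

**(B)** At (I) the fourth level and the lowest triplet both lie $\Delta+O(1/L)$ above the ground state.

**(C)** The three states with $n=0$ give three distinct pure ground states of the infinite chain. The glide exchanges two of them and fixes the third.

**(D)** There is an open neighbourhood of (I) in the $(\delta,V)$ plane, independent of $L$, in which the fourth level and every nonsinglet level lie at least $\Delta/4$ above the ground state.

To our knowledge the degeneracy has not been noticed before. Coexisting vacua unrelated by symmetry also occur in the integrable spin-1 XXZ chain, where they are interpreted as a first-order transition [8]. Because they are unrelated, a perturbation may split them by an amount proportional to $L$, and this is the difficulty in (D). The purity bootstrap of ref. [9] requires a unique ground state, and its extension in ref. [10] treats degeneracies enforced by symmetry. We keep their idea of doubling space and imaginary time in turn, but use a different criterion that needs neither property.

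For (A) and (B) we start from the standard fusion relations [11] and read excitations from zeros of eigenvalues, as in ref. [7]. An asymptotic inversion identity in the Hilbert–Schmidt norm is known for the Heisenberg chain [12]. We need one in operator norm, since it must hold for every eigenstate. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are independent of $L$, of the state and of the parameter $q$ introduced next, unless we say that $L$ is fixed.

We begin by connecting point (I) to a classical chain. Write the site space as $\mathcal V=\mathbb C^2\otimes\mathbb C^2$, with factors $(l_j,r_j)=(T_j,S_j)$ for odd $j$ and $(S_j,T_j)$ for even $j$. Rotate each $l_j$ by $\pi$ about the $z$ axis. The glide is now a plain shift. For $q\ge1$ put

$$
u=q^{1/2}|{\uparrow\downarrow}\rangle+q^{-1/2}|{\downarrow\uparrow}\rangle,\qquad N=(q+q^{-1})^2,\qquad \mu=N-1=e^{2\gamma}\ge3 .
$$

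On the bond $(j,j+1)$, let $P_j$ project the pair $(r_j,l_{j+1})$ onto $u$. Let $\Omega\in\mathcal V\otimes\mathcal V$ be the vector with $u$ on both $(r_j,l_{j+1})$ and $(l_j,r_{j+1})$, and let $F_j$ project onto $\Omega$. We consider

$$
H_q=-\sum_j\Big(P_j+\frac N{N-2}F_j\Big).\tag{6}
$$

Expressing each Heisenberg term through its singlet projector shows that $H=H_1+3L/8$ at (I).

Each of the two spin chains carries the usual Temperley–Lieb representation with loop weight $\sqrt N$. Hence $\sqrt NP_j$ and $NF_j$ obey the two-colour Fuss–Catalan relations. By ref. [5], the matrix

$$
R(x)=1+(x-1)P+Nf(x)F,\qquad f(x)=\frac{x(x-1)}{\mu-x},
$$

then satisfies $R_1(x)R_2(xy)R_1(y)=R_2(y)R_1(xy)R_2(x)$, where $R_i$ acts on factors $i$ and $i+1$. Its eigenvalues on the ranges of $1-P$, $P-F$ and $F$ are $1$, $x$ and $x(\mu x-1)/(\mu-x)$.

We normalize it by

$$
\kappa(x)=x\prod_{k\ge0}\frac{(1-\mu^{-2k-2}x)(1-\mu^{-2k-1}/x)}{(1-\mu^{-2k-1}x)(1-\mu^{-2k-2}/x)} .
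$$

This function satisfies $\kappa(x)\kappa(1/x)=1$, $\kappa(x)=f(x)\kappa(\mu/x)$ and $\kappa'(1)=1+2\sum_{k\ge1}(\mu^k+1)^{-1}$. In $\mu^{-1}<|x|<\mu^2$ it has no zero, and its only pole is a simple one at $\mu$. So $\ell=R/\kappa$ is analytic there, with $\ell(1)=1$ and $\ell(\mu)=NF$. Moreover, for $v\in\mathcal V$,

$$
\ell(x)\ell(1/x)=1,\qquad \ell(x)^\dagger=\ell(\bar x),\qquad \ell_1(x)(v\otimes\Omega)=\ell_2(\mu/x)(\Omega\otimes v).\tag{7}
$$

The last relation follows from $NF_1(v\otimes\Omega)=\Omega\otimes v$, $NF_2(\Omega\otimes v)=v\otimes\Omega$ and $P_1(v\otimes\Omega)=P_2(\Omega\otimes v)$.

The transfer matrices

$$
\langle i'|t(x)|i\rangle=\sum_{a_1,\dots,a_L}\prod_{j=1}^L\langle i'_j,a_{j+1}|\ell(x)|a_j,i_j\rangle,\qquad a_{L+1}=a_1,
$$

commute with each other. We have $t(1)=G$ and $H_q=-L\kappa'(1)-t(1)^{-1}t'(1)$.

Viewed as a $4\times4$ matrix, $\Omega$ squares to one. By (7), replacing $x$ with $\mu/x$ transposes the indices $i,i'$ and conjugates the auxiliary matrices by $\Omega$. Therefore

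$$
t(\mu/x)=t(x)^T,\qquad t(\mu/\bar x)=t(x)^\dagger,\tag{8}
$$

and the family has a common orthonormal eigenbasis.

The matrix $R$ conserves $S^z$ and $T^z$ whichever of its two sites is odd, and the auxiliary line shifts this assignment by one site. Thus $t(x)$, like $G$, exchanges the total $S^z$ and $T^z$. At $q=1$ the same holds for all components of the total spins.

The central estimate concerns the fused matrices

$$
t_2(x)=t(x)t(\mu x)-1,\qquad t_3(x)=t(x/\mu)t(x)t(\mu x)-t(x/\mu)-t(\mu x).
$$

We claim that they are analytic in the annuli below and that, for every $L$ and $q$,

$$
\|t(x)\|\le4,\quad\|t_3(x)\|\le56\quad(1\le|x|\le\mu),\qquad\|t_2(x)\|\le15\quad(\mu^{-1/2}\le|x|\le\mu^{1/2}).\tag{9}
$$

To prove this, take $k=1,2,3$ auxiliary lines and set

$$
M_k=\ell_1(x)\ell_2(\mu x)\cdots\ell_k(\mu^{k-1}x):\ \mathcal V^{\otimes k}\otimes\mathcal V\to\mathcal V\otimes\mathcal V^{\otimes k}.
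$$

Let $\widetilde M_k$ be the same product with the arguments in reverse order. With

$$
\Gamma_1=1,\qquad\Gamma_2=R(\mu^{-1}),\qquad\Gamma_3=R_1(\mu^{-1})R_2(\mu^{-2})R_1(\mu^{-1}),
$$

the Yang–Baxter equation gives $(1\otimes\Gamma_k)M_k=\widetilde M_k(\Gamma_k\otimes1)$. On the circle $|x|=\mu^{-(k-1)/2}$, eq. (7) gives $M_k^\dagger=\widetilde M_k^{-1}$, apart from the pole $x=1/\mu$ when $k=3$. On that circle, therefore,

$$
M_k^\dagger(1\otimes\Gamma_k)M_k=\Gamma_k\otimes1.\tag{10}
$$

The forms $\Gamma_k$ are nonnegative. For $\Gamma_2$ this follows from its eigenvalues, and the kernel is spanned by $\Omega$.

For $\Gamma_3$, regard $R_2(\mu^{-2})$ as a nondegenerate Hermitian form on $\mathcal V^{\otimes3}$. It has exactly four negative directions. By the Yang–Baxter equation, $\Gamma_3$ annihilates $\mathcal V\otimes\Omega$ as well as $\Omega\otimes\mathcal V$. These subspaces intersect trivially because $\|F_1F_2\|=1/N$. Hence $R_1(\mu^{-1})(\mathcal V\otimes\Omega)$ is a four-dimensional isotropic subspace, orthogonal in this form to the whole range of $R_1(\mu^{-1})$. On the orthogonal complement of such a subspace the form is nonnegative, and it vanishes only on the subspace itself. It follows that $\Gamma_3\ge0$, with kernel $(\Omega\otimes\mathcal V)\oplus(\mathcal V\otimes\Omega)$.

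By (10), $M_k$ acts unitarily when the auxiliary space is replaced by $\mathcal V^{\otimes k}/\ker\Gamma_k$ with inner product $\Gamma_k$. These quotients have dimensions 4, 15 and 56. Eq. (7) also gives $M_2(\Omega\otimes v)=v\otimes\Omega$. The kernel of $\Gamma_2$ therefore contributes $1$ to the auxiliary trace, and the kernel of $\Gamma_3$ contributes $t(x)+t(\mu^2x)$. The traces over the three quotients are thus $t(x)$, $t_2(x)$ and $t_3(\mu x)$.

The norm of a partial trace of a unitary is at most the dimension traced out. This proves (9) on the inner boundary circles, and (8) carries the bounds to the outer ones. The only possible poles are those of $t_3$ at $x=1$ and $x=\mu$, and they are absent because $t_3$ is bounded along both circles. The maximum principle completes the proof of (9).

Finally, $M_2=NF_2$ at $x=1$, and this vanishes on the quotient. So $t_2$ has a zero of order at least $L$ at $x=1$.

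We can now locate the zeros of all eigenvalues. Let $\lambda(x)$ be an eigenvalue of $t(x)$, and let $Y(x)=\lambda(x)\lambda(\mu x)-1$. For $|s|<\gamma$ put

$$
\varepsilon(s,\theta)=\frac12+\sum_{k\ge1}\frac{\cosh ks}{\cosh k\gamma}\cos k\theta .
$$

Separation of variables gives this function two interpretations. First, take the Green function of $1<|x|<\mu$ with pole at $\sqrt\mu\,e^{\pm s+i\theta}$. Its inward normal derivative at $x=1$, averaged over the two signs, is $\varepsilon(s,\theta)$. In particular $\varepsilon>0$. Second, the Green function of $\mu^{-1/2}<|x|<\mu^{1/2}$ with pole at $1$ is

$$
g(x)=\int_0^{\gamma-|\rho|}\varepsilon(s,\theta)\,ds,\qquad x=e^{\rho+i\theta}.
$$

This function increases with $\mu$. The method of images gives $g(e^{i\theta})=\sum_{k\in\mathbb Z}\ln\coth(\pi|\theta+2\pi k|/4\gamma)$, whose minimum at $q=1$ is $1/\xi$, attained at $\theta=\pi$.

Because of the zero at $x=1$, the function $\ln|Y|+Lg$ is subharmonic. So (9) improves to

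$$
|Y(x)|\le15\,e^{-Lg(x)}.\tag{11}
$$

Let $z_j=\sqrt\mu\,e^{s_j+i\theta_j}$, $j=1,\dots,n$, be the zeros of $\lambda$ in $1\le|x|\le\mu$, counted with multiplicity. These are the kinks. By (8) they are symmetric under $s\to-s$. If $s_j\le0$ then $Y(z_j)=-1$, and (11) forces

$$
L\int_0^{|s_j|}\varepsilon(s,\theta_j)\,ds\le\ln15 .
$$

For $|s|\le\frac14\ln3$, the function $\varepsilon$ is bounded below and has bounded derivatives, uniformly in $q\in[1,\infty]$. Hence for large $L$,

$$
|s_j|\le C/L.\tag{12}
$$

In particular no zero lies on the boundary circles, for any $q$.

The Poisson–Jensen formula writes $\ln|\lambda|$ as a harmonic function $h$ minus the Green functions of the zeros. By (8), $h$ has boundary values $\frac12\ln[1+Y(e^{i\theta})]$ on both circles. If $h_k$ are their Fourier coefficients, the radial derivative of $h$ at $x=1$ is $-\sum_kk\tanh(k\gamma)h_k$. Applying (11) in the strip $|\rho|\le1/L$ gives $h_k=O(e^{-L/\xi}e^{-|k|/L})$. The eigenvalue of $H_q$ is therefore

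$$
E=-L\kappa'(1)+\sum_{j=1}^n\varepsilon(s_j,\theta_j)+O(L^2e^{-L/\xi}).\tag{13}
$$

At fixed $L$ the error is also $O(q^{-L/2})$ as $q\to\infty$, since then $g\ge\gamma/2-O(1)$ near $|x|=1$. As $\varepsilon(s,\theta)$ is even in $s$, eqs. (12) and (13) at $q=1$ give (4).

To count the states, consider the kink number operator

$$
\mathcal N=\frac1{2\pi i}\oint t(x)^{-1}t'(x)\,dx,
$$

integrated over the boundary of $1\le|x|\le\mu$. It is continuous in $q$, has integer eigenvalues, and commutes with $S^z$ and $T^z$. Its multiplicities in each sector $(S^z,T^z)$ are thus independent of $q$.

As $q\to\infty$ we have $\kappa'(1)\to1$ and $\varepsilon\to1/2$, so (13) gives $\mathcal N\to2(H_\infty+L)$. The Hamiltonian $H_\infty=-\sum_j(P_j+F_j)$ is classical, because $u$ becomes proportional to $|{\uparrow\downarrow}\rangle$. Consequently $n$ is even, and $\sum_nD_nw^{n/2}=\operatorname{tr}\mathcal M^L$, where $\mathcal M$ has entries $w^{1-P-F}$. In the order $(l,r)={\uparrow\uparrow},{\downarrow\downarrow},{\downarrow\uparrow},{\uparrow\downarrow}$,

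$$
\mathcal M=\begin{pmatrix}w&w^{-1}&1&w\\ w&w&w&w\\ w&1&1&w\\ w&w&w&w\end{pmatrix}.
$$

Its characteristic polynomial is $X$ times the cubic (5). Expanding in $w$ gives $\operatorname{tr}\mathcal M^L=3+2L(L-1)w+\cdots$.

The three configurations with $n=0$ are the constant one, $\downarrow\uparrow$ on every site, and the two that alternate between $\uparrow\uparrow$ and $\downarrow\downarrow$. Both original chains are then Néel ordered. Their $\uparrow\downarrow$ bonds are staggered in the first case and face each other in the other two.

For $n=2$, take the $T$ chain Néel ordered with $\uparrow\downarrow$ on the even bonds, and let the $S$ chain have $L/2-1$ bonds $\uparrow\downarrow$. There are $L^2/4$ such configurations for each of $S^z=\pm1$, and $L^2/2-L$ for $S^z=0$. With their glide images they exhaust $D_2$. At $q=1$ the operator $\mathcal N$ commutes with $SU(2)\times SU(2)$, so these weights determine the multiplets in table 1. This proves (A).

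We turn to the gap. Eq. (4) gives the lower bound in (B). For the upper bound we must produce a triplet whose two angles both tend to $\pi$. We find one at large $q$ and show that it stays there as $q$ decreases to 1.

The matrix $t(\sqrt\mu)$ is symmetric and nonnegative. Its pattern of zero entries is independent of $q$, and those entries of $t(x)$ vanish for all $x$. Each irreducible block of $t(\sqrt\mu)^2$ is therefore invariant under all products $t(x)t(x')$, and hence under $H_q$, $G^2$ and $G^{-1}t(x)=t(\mu)t(x)$.

The $L^2/4$ configurations with $S^z=1$ described above are connected by $H_q$, so they lie in one block. Let $\psi$ be its Perron–Frobenius vector. It is positive, continuous in $q$, and a common eigenvector of the operators just listed, with $G^2\psi=\psi$. It has the lowest energy in the block, because the off-diagonal entries of $H_q$ are nonpositive. The vector $(1+G)\psi$ is an eigenvector of $t(x)$, with an eigenvalue $\lambda$ that is real on the real axis.

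As a trial state we take the uniform sum of those configurations. In each one the down spins of the $S$ chain are isolated. Four spin exchanges preserve this property, except in the $L$ configurations containing $\uparrow\uparrow\uparrow$, where only two do. Each exchange has amplitude $-q^{-1}+O(q^{-3})$. At fixed $L$ we obtain

$$
E\le-L+1-(4-8/L)\,q^{-1}+O(q^{-2}).
$$

Since $S^z=1$ excludes $n=0$, the state $\psi$ has $n=2$. Eq. (13) gives

$$
E=-L+1+2q^{-1}\sum_{j=1,2}\cos\theta_j\cosh s_j+O(q^{-2}).
$$

Let $\sigma(q)=\max_j|\theta_j-\pi|$, with $\theta_j\in[0,2\pi]$. Comparing the last two formulas and using (12), we find $\sigma(q_0)\le CL^{-1/2}$ for some large $q_0$.

The zeros are symmetric under both $s\to-s$ and complex conjugation. So whenever $0<\sigma<\pi$ they are $\sqrt\mu\,e^{i(\pi\pm\sigma)}$. If $\lambda_3$ denotes the eigenvalue of $t_3$, then

$$
\Phi(x)=Y(x)Y(x/\mu)=1+\lambda(x)\lambda_3(x)
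$$

is analytic and bounded by 225 in $1\le|x|\le\mu$. By (8), $|Y(\mu^{\pm1/2}e^{i\theta})|^2=\Phi(\sqrt\mu\,e^{i\theta})$. Since $\Phi=1$ at the zeros, Cauchy's estimate gives a constant $\sigma_0>0$ such that $\Phi\ge1/2$ on the arc joining them whenever $0<\sigma\le\sigma_0$. We claim that on this arc, for large $L$,

$$
cL\le\partial_\theta\arg Y(\sqrt\mu\,e^{i\theta})\le CL.\tag{14}
$$

For the lower bound, fix a point of the arc, and let $\Phi_0$ be the value of $\Phi$ there. The subharmonic function $\ln|Y|+Lg$ has boundary values $\frac12\ln\Phi$. By concavity of the logarithm, it lies below the harmonic function with boundary values $\frac12\ln\Phi_0+(\Phi-\Phi_0)/2\Phi_0$, and it touches that function at the chosen point. The harmonic function has bounded gradient, because $\Phi$ is bounded and analytic near the circle. Comparing outward derivatives gives

$$
\partial_\theta\arg Y=\partial_\rho\ln|Y|\ge L\,\varepsilon(0,\theta)-C .
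$$

For the upper bound, note that $\kappa(x)\kappa(\mu x)=f(\mu x)$. So $Y$ is rational, and its only poles in $|x|\ge\sqrt\mu$ are at $\mu$ and $\infty$, of order at most $L$. Since $|f|=1$ on $|x|=\sqrt\mu$, the maximum principle gives $|Y|\le15|f|^L$ outside that circle. Thus $Y$ is bounded in the strip $|\rho-\gamma|\le1/L$. Cauchy's estimate and $|Y|^2\ge1/2$ complete the proof of (14).

Now $Y=-1$ at both ends of the arc, so its winding number $I$ along the arc is an integer. We set $I=0$ when $\sigma=0$. As long as $\sigma\le\sigma_0$, the integer $I$ is continuous in $q$ and hence constant. By (14), $cL\sigma\le\pi I\le CL\sigma$. Therefore $\sigma(q)\le(C/c)\,\sigma(q_0)=O(L^{-1/2})$, and for large $L$ the value $\sigma_0$ is never reached. At $q=1$ the state $\psi$ is thus a triplet of energy $Le_0+\Delta+O(1/L)$, which proves (B).

The same deformation identifies the three phases. The interaction (6) is smooth in $1/q\in[0,1]$. By (13), its three lowest levels are separated from the rest by a gap that is uniform in $q$ and in large $L$.

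For such a path, the spectral flow of ref. [13] gives unitaries $U_L$ that carry the low-energy subspace at one end to that at the other. They have quasi-local generators and commute with the symmetries of the path. For every local observable $A$, the operators $U_L^\dagger AU_L$ converge to $\alpha(A)$, where $\alpha$ is an automorphism of the infinite chain.

The images under $U_L$ of the three classical configurations are thus a basis of the $n=0$ subspace at (I). They converge to three product states composed with $\alpha$. These limits are pure and distinct. They are ground states, since the excess energy of the finite-volume vectors tends to zero. As $\alpha$ commutes with the shift, the glide fixes the state descending from the constant configuration and exchanges the other two. This proves (C).

We now leave the solvable point. Let $Z(a,b)=\operatorname{tr}e^{-bH/4}$ on the ring of length $2a$, for positive integers $a$ and $b$. For $|\delta|\le1$ and $V\le0$ it has two expansions,

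$$
Z(a,b)=\sum_iy_i(a)^b=\sum_ix_i(b)^a,\tag{15}
$$

in which both sequences are nonnegative and arranged in decreasing order. The first is the energy expansion.

The second comes from a spatial transfer operator, as in refs. [9,10]. Minus each bond term of (1) has the form $\sum_\nu c_\nu O_\nu\otimes O_\nu$ with $c_\nu\ge0$. Here $O_\nu$ runs over $i\sigma^\alpha\otimes1$, $1\otimes i\sigma^\beta$ and $i\sigma^\alpha\otimes i\sigma^\beta$, built from Pauli matrices. The time-ordered expansion assigns to each bond a finite set $\omega$ of times labelled by $\nu$, weighted by a finite positive measure. The trace over a site gives a kernel $K(\omega,\omega')$, the trace of the time-ordered product of the $O_\nu$ on its two bonds. This kernel is symmetric and bounded by 4. It is real, because the $O_\nu$ represent elements of $SU(2)\times SU(2)$. It therefore defines a Hilbert–Schmidt operator from even to odd bonds, and $Z=\operatorname{tr}(KK^\dagger)^a$.

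In place of the purity used in ref. [9], we follow the quantity

$$
\mathcal E(a,b)=1-6p_2+3p_2^2+8p_3-6p_4,\qquad p_j=Z(a,jb)/Z(a,b)^j.\tag{16}
$$

By Newton's identities, it is the probability that four independent samples from the distribution $\pi_i=y_i(a)^b/Z(a,b)$ are all different. It is small when three levels carry nearly all the weight, however they share it. Let $\mathcal E'$ be the same quantity for the transposed table $Z(b,a)$. We claim that there is an absolute constant $C_*\ge64$ such that, for $\eta\le1/C_*$,

$$
\begin{aligned}
&\mathcal E(a,m),\ \mathcal E'(a,m)\le\eta&&\text{for all } m\le a\le54m\\
\Longrightarrow\quad&\mathcal E(a,2m),\ \mathcal E'(a,2m)\le C_*\eta^2&&\text{for all } 2m\le a\le108m .
\end{aligned}\tag{17}
$$

We need two facts about a distribution with $\mathcal E\le1/64$. Each new sample avoids three previous values with probability at least $\tau=\sum_{i\ge4}\pi_i$, so $\tau^3\le\mathcal E$. Hence

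$$
\pi_1\ge\frac14,\qquad\sum_{i\ge4}\frac{\pi_i}{\pi_1}\le4\,\mathcal E^{1/3}\le1.\tag{18}
$$

Also, $\mathcal E/24$ is the fourth elementary symmetric function of the $\pi_i$, and squaring the variables gives at most the square of that function. Since $\sum_i\pi_i^2\ge1/16$, we get

$$
\mathcal E(a,2b)\le16^4\,\mathcal E(a,b)^2.\tag{19}
$$

By (19) and the symmetry between the two expansions, it suffices to show that $\mathcal E(a,m)\le C\eta$ for $54m<a\le108m$. Apply (18) to $\mathcal E'(jm,m)$ for $j=1,\dots,4$. For every $a\ge3m$ it gives

$$
0\le Z(a,jm)-\sum_{i\le3}x_i(jm)^a\le(4\eta^{1/3})^{a/m}x_1(jm)^a\le64\,\eta\,x_1(jm)^a .
$$

Put $x_*=x_1(m)$. Then $x_*^a\le Z(a,m)\le4x_*^a$. Letting $a\to\infty$ in $Z(a,jm)\le Z(a,m)^j$ also gives $x_1(jm)\le x_*^j$. Substituting in (16), we obtain

$$
\mathcal E(a,m)\,\frac{Z(a,m)^4}{x_*^{4a}}=\varphi(a)+O(\eta)\qquad(a\ge3m),\tag{20}
$$

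where $\varphi(a)$ is a linear combination of exponentials $\zeta^a$ with $0\le\zeta\le1$. The five terms of (16) contribute at most $15+18+6+9+3=51$ of them.

The sequence $\varphi(a),\varphi(a+m),\varphi(a+2m),\dots$ therefore obeys a linear recurrence of order 51, whose coefficients have total absolute value at most $2^{51}$. By hypothesis and (20), $|\varphi(a)|\le C\eta$ for $3m\le a\le54m$. This range contains 51 consecutive terms of each such sequence. At most 55 steps of the recurrence extend the bound, with a larger absolute constant, to all $a\le108m$. Eq. (20) then bounds $\mathcal E(a,m)$, and (17) follows.

The exact solution supplies the starting point for (17). On $|w|=L^{-2}$ the roots of (5) satisfy $|X_i|\le1+C/L$, so $D_n\le CL^n$. With (4), this gives at point (I), uniformly for $m\le a,b\le54m$,

$$
e^{abe_0/2}Z(a,b)=3+O(m^3e^{-2m/\xi})+O(m^2e^{-m\Delta/4}).
$$

The exponential prefactor cancels in (16), and (16) vanishes when $p_j=3^{1-j}$. Since $2/\xi>\Delta/4$, we can fix $m$ so large that the hypothesis of (17) holds strictly with $C_*\eta=e^{-3m\Delta/16}$. This is a finite set of strict inequalities between continuous functions of $(\delta,V)$, so it persists in a neighbourhood of (I).

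In that neighbourhood, iterating (17) gives $C_*\mathcal E(a,M)\le e^{-3M\Delta/16}$ whenever $M=2^km$ and $M\le a\le54M$. These ranges cover every $a\ge m$. For the ordered levels $E_1\le E_2\le\cdots$, eq. (18) now yields

$$
e^{-M(E_4-E_1)/4}\le4\,\mathcal E(a,M)^{1/3}\le e^{-M\Delta/16},
$$

that is, $E_4-E_1\ge\Delta/4$. Both total spins are integers and the glide exchanges them, so any nonsinglet level is at least sixfold degenerate. Its energy is therefore at least $E_4$. This proves (D).

In summary, three gapped phases coexist at the solvable point (I), and all levels of a long ring are built from kinks with the dispersion (3). The length $\xi$ is about 2000 sites, so this structure could hardly be seen in the rings of up to 14 sites studied in ref. [3]. The spin gap persists in an open region of the $(\delta,V)$ plane. If the proposed gapless line exists, it stays a finite distance from (I). We have not estimated that distance, and we do not exclude such a line at weaker coupling. It is natural to expect a first-order line through (I), separating columnar from staggered dimer order, but we have not computed the latent heat or proved that it is nonzero.

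**Table 1:** The two lowest groups of states at point (I), for large even $L$.

| Kinks | Total spins $(S,T)$ | Number of multiplets | $E-Le_0$ as $L\to\infty$ |
|---|---|---|---|
| 0 | $(0,0)$ | $3$ | $0$ |
| 2 | $(1,0)$ | $L^2/4$ | $\varepsilon(\theta_1)+\varepsilon(\theta_2)$ |
| 2 | $(0,1)$ | $L^2/4$ | $\varepsilon(\theta_1)+\varepsilon(\theta_2)$ |
| 2 | $(0,0)$ | $L^2/2-2L$ | $\varepsilon(\theta_1)+\varepsilon(\theta_2)$ |
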